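# Exact mean-field phase structure of two-color QCD matter at finite baryon and axial isospin densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the homogeneous mean-field ground state of the two-color, two-flavor Nambu–Jona-Lasinio model with baryon ($\mu$), isospin ($\nu$), axial isospin ($\nu_5$) and chiral ($\mu_5$) chemical potentials. The quasiparticle Hamiltonian is an element of $so(8)$, which leads to an ordering rule: for massless quarks, at any temperature and coupling, the condensate associated with the intermediate one of $|\mu|,|\nu|,|\nu_5|$ vanishes. For the standard couplings we then derive the zero-temperature $\mu$–$\nu_5$ diagram analytically. Charged pions and gapless superfluids are excluded, the first-order lines are given explicitly, and the axial-vector diquark phase is bounded from both sides. The one coexistence allowed by the rule does occur at strong coupling, so the absence of mixed phases is not a general property of the model.

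## I. Introduction

Cold dense quark matter is expected to form Cooper pairs [1], but the sign problem prevents a direct lattice test. Two-color QCD is a useful substitute. Its flavor symmetry is enlarged to $SU(4)$, its diquarks are color singlets, and it can be simulated at finite baryon density. It has been studied in chiral perturbation theory [2] and in the Nambu–Jona-Lasinio (NJL) model [3,4].

A second chemical potential separates the Fermi surfaces and makes the condensates compete. The isospin case was treated in Refs. [5,6]. Chao [7] introduced an axial isospin chemical potential to model parallel electric and magnetic fields. His numerical $\mu$–$\nu_5$ diagram contains a neutral pion phase, a scalar diquark phase, a mixture of these two, and an axial-vector diquark phase.

The most complete later studies are by Khunjua, Klimenko and Zhokhov [8–10]. They included all scalar condensates and all four chemical potentials, and found dualities that permute $\mu,\nu,\nu_5$ together with the condensates. They observed numerically that the largest chemical potential selects the phase at moderate densities, and that this fails at higher ones. Their diagrams compare phases with a single condensate. The absence of mixed phases is argued from the dualities and from numerical three-color results [8], and is assumed at $\mu_5\neq0$ in Ref. [11]. To our knowledge there is no proof of which condensates can be global minima.

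We give such proofs here. Section II defines the model. Section III derives the ordering rule, valid for all four chemical potentials and all temperatures. Section IV determines the cold $\mu$–$\nu_5$ diagram, includes the axial-vector diquark, and constructs a true mixed phase. Section V states what remains open.

## II. Lagrangian in two-color QCD

We take
$$
\begin{aligned}
\mathcal L={}&\bar\psi\left[i\gamma^\mu\partial_\mu-m_0+\gamma_0(\mu+\nu\tau_3+\nu_5\gamma_5\tau_3+\mu_5\gamma_5)\right]\psi\\
&+\frac G2\left[(\bar\psi\psi)^2+(\bar\psi i\gamma_5\vec\tau\psi)^2+|\psi^TCi\gamma_5\tau_2t_2\psi|^2\right]+\frac{G_d}2|\psi^TC\gamma_3\tau_1t_2\psi|^2 ,
\end{aligned}\tag{1}
$$
with Pauli matrices $\tau_i$ in flavor and $t_i$ in color. The Lagrangian of Ref. [7] has $\nu=\mu_5=0$ and $G_d=G/2$, while Refs. [8–10] have $G_d=0$.

A *ground state* means a global minimum of the mean-field potential over constant fields. A three-momentum cutoff $\Lambda$ is applied to the whole integrand, including its thermal part. The dimensionless coupling is
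$$g=2G\Lambda^2/\pi^2 ,$$
and the vacuum breaks chiral symmetry for $g>1$. The parameters of Refs. [3,7] give $g=1.270$, and those of Refs. [4,6,8,9] give $g=1.265$.

The axial-vector field $d$ is set to zero except in Sec. IV C. Any ground state of the full model with $d=0$ also minimizes the scalar potential, so our statements apply to it.

The six scalar fields are $\phi=(\mathrm{Re}\,\Delta,\mathrm{Im}\,\Delta,\pi_1,\pi_2,M,\pi_3)$, where $M$ is the constituent mass. We group them into three channels:

| $k$ | chemical potential $a_k$ | squared condensate $y_k$ |
|---|---|---|
| 1 | $\mu$ | $\lvert\Delta\rvert^2$ |
| 2 | $\nu$ | $\pi_1^2+\pi_2^2$ |
| 3 | $\nu_5$ | $M^2+\pi_3^2$ |

We write $x_k=a_k^2$ and $R=y_1+y_2+y_3$.

The left-handed fields $(u_L,d_L,u_R^c,d_R^c)$ have chemical potentials
$$
q=\mu_5+\mathrm{diag}(\mu+\nu+\nu_5,\ \mu-\nu-\nu_5,\ -\mu-\nu+\nu_5,\ -\mu+\nu-\nu_5).\tag{2}
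$$
They are paired by an antisymmetric matrix $\Phi=\sum_A\phi_A\Sigma_A$, where $\Sigma_A\Sigma_B^\dagger+\Sigma_B\Sigma_A^\dagger=2\delta_{AB}$ [4,6]. Channel 1 occupies the entries $12,34$, channel 2 the entries $14,23$, and channel 3 the entries $13,24$. At fixed helicity, with $h=\pm|\mathbf p|$, the Nambu–Gorkov Hamiltonian is
$$
H=\begin{pmatrix}h-q&\Phi\\ \Phi^\dagger&q-h\end{pmatrix}.\tag{3}
$$
Up to a constant, the potential is
$$
\Omega=\frac{R-2m_0M+m_0^2}{2G}-\frac1{2\pi^2}\int_{-\Lambda}^{\Lambda}h^2dh\;T\sum_n\ln\mathcal D(\omega_n),\qquad \mathcal D(\omega)=\det(i\omega-H).\tag{4}
$$
Here $\omega_n=(2n+1)\pi T$, and the sum becomes $\int d\omega/2\pi$ at $T=0$.

The determinant depends on $\phi$ only through the $y_k$. For $m_0>0$ the minimum therefore has $M=\sqrt{y_3}$ and $\pi_3=0$, as also argued in Ref. [8]. The neutral pion phase of Ref. [7], where $M$ is not varied, does not survive this minimization.

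## III. Mesons and diquarks in the $so(8)$ representation

In leading-order chiral perturbation theory, $\phi$ is a unit vector $n$. The construction of Refs. [2,5] gives the static potential
$$V=-2F^2\sum_kx_k|n_k|^2-F^2m_\pi^2n_\sigma ,$$
where $n_k$ is the component in channel $k$. It selects the largest $x_k$ in the chiral limit, and at $\nu=0$ it places the diquark onset at $\mu^2=\nu_5^2+m_\pi^2/4$. Larger chemical potentials require the full determinant.

Define
$$
\Gamma_A=\begin{pmatrix}0&\Sigma_A\\ \Sigma_A^\dagger&0\end{pmatrix}\quad(A\le6),\qquad\Gamma_7=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
$$
These seven matrices anticommute and square to one. With each pair suitably oriented, $i\Gamma_{2k-1}\Gamma_{2k}$ is the charge that multiplies $a_k$ in Eqs. (2) and (3). Hence
$$
H=\xi\,\Gamma_7-\sum_{k=1}^3a_k\,i\Gamma_{2k-1}\Gamma_{2k}+\sum_{A=1}^6\phi_A\Gamma_A,\qquad\xi=h-\mu_5 .
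$$

The matrices $i\Gamma_A\Gamma_B$ and $\Gamma_A$ generate a half-spin representation of $so(8)$, with $\Gamma_A$ rotating the $(A,8)$ plane. This algebra is familiar from nuclear pairing [12]. Thus $H$ represents the real antisymmetric $8\times8$ matrix $\mathcal A$ whose nonzero entries above the diagonal are
$$\mathcal A_{2k-1,2k}=-a_k,\qquad\mathcal A_{A8}=\phi_A,\qquad\mathcal A_{78}=\xi .$$

An $SO(8)$ rotation brings $\mathcal A$ to canonical form, with eigenvalues $\pm i\beta_j$ and
$$P\equiv\beta_1\beta_2\beta_3\beta_4=\mathrm{Pf}\,\mathcal A=-\xi\mu\nu\nu_5 .$$
The eigenvalues of $H$ are then $\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4$, with an even number of minus signs. The choice of parity is fixed by comparison with Eq. (3) at $\phi=0$.

Expanding the characteristic polynomial of $\mathcal A$ in its last row and column gives
$$
\prod_{j=1}^4(z-\beta_j^2)=\prod_{k=1}^3(z-x_k)\left[z-\xi^2-\sum_{k=1}^3\frac{z\,y_k}{z-x_k}\right].\tag{5}
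$$
Let $e_n$ and $X_n$ be the elementary symmetric polynomials of the $\beta_j^2$ and of the $x_k$. Then
$$
\begin{aligned}
e_1&=X_1+\xi^2+R,\\
e_2&=X_2+(\xi^2+R)X_1-\textstyle\sum_kx_ky_k,\\
e_3&=X_3+\xi^2X_2+y_1x_2x_3+y_2x_1x_3+y_3x_1x_2 .
\end{aligned}
$$
Multiplying out the eight factors of the determinant gives
$$
\mathcal D=\left[(\omega^2+e_1)^2-4e_2+8P\right]^2+64\,\omega^2\left[e_3-P(\omega^2+e_1)\right].\tag{6}
$$
At $\omega=\mu_5=0$ the first bracket agrees with Eq. (36) of Ref. [8], which was obtained by computer algebra.

Now label the channels so that $x_{\min}<x_{\rm mid}<x_{\max}$, and put
$$\theta=\frac{x_{\rm mid}-x_{\min}}{x_{\max}-x_{\min}}\in(0,1).$$
Redistribute the middle condensate:
$$
y_{\max}\to y_{\max}+\theta y_{\rm mid},\qquad y_{\min}\to y_{\min}+(1-\theta)y_{\rm mid},\qquad y_{\rm mid}\to0 .\tag{7}
$$
This preserves $R$ and $\sum_kx_ky_k$, and therefore $e_1$, $e_2$ and $P$. Only $e_3$ changes. Since $\theta x_{\min}+(1-\theta)x_{\max}=x_{\max}+x_{\min}-x_{\rm mid}$, we get
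$$
\mathcal D\to\mathcal D+64\,\omega^2\,y_{\rm mid}\,(x_{\max}-x_{\rm mid})(x_{\rm mid}-x_{\min}).\tag{8}
$$
The determinant is positive at $\omega\ne0$, and it increases at every such frequency and every momentum if $y_{\rm mid}>0$. The first term of Eq. (4) is unchanged for $m_0=0$. For $m_0>0$ it decreases, provided that channel 3 is not the middle one. This proves the following.

**Result 1 (ordering rule).** *Let $|\mu|,|\nu|,|\nu_5|$ be distinct, and let $T,\mu_5,G,\Lambda$ be arbitrary. For $m_0=0$, the condensate associated with the intermediate one vanishes in every ground state. The same holds for $m_0>0$ if the intermediate one is $|\mu|$ or $|\nu|$.*

The proof holds with any nonnegative momentum weight in place of the cutoff, and with any function of $R$ in place of $R/2G$. A related rule for three-component atomic gases favors the pair with the smallest mismatch [13,14]. Equation (8) needs neither weak coupling nor a small gap.

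In the plane $\nu=0$ the consequences hold at every temperature:

- For $0<|\mu|<|\nu_5|$ there is no diquark condensate, whatever the quark mass.
- For $0<|\nu_5|<|\mu|$ and $m_0=0$, both $M$ and $\pi_3$ vanish.
- For $|\mu|=|\nu_5|$, the determinant depends on $y_1$ and $y_3$ only through their sum. The two condensates are degenerate for $m_0=0$, and any $m_0>0$ selects $\Delta=0$.

There is thus no window around the diagonal in which $\Delta$ and a neutral meson both condense spontaneously.

## IV. Analytical results

We set $T=0$ and $\Lambda=1$, and write $\hat\Omega=\pi^2\Omega$. In Secs. IV A–C we take $\nu=\mu_5=0$ and define
$$a=\max(|\mu|,|\nu_5|)>0,\qquad b=\min(|\mu|,|\nu_5|).$$
The corresponding squared condensates are $y_a$ and $y_b$.

### A. Charged pions

Result 1 does not exclude $y_2$, the channel with the smallest chemical potential. We exclude it here for $g\le1.275$ and any $m_0\ge0$.

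One root of Eq. (5) is now zero. With $\epsilon^2=\xi^2+y_2$, the others are the roots $z_j=\beta_j^2$ of
$$
(z-\epsilon^2)(z-a^2)(z-b^2)-z\left[y_a(z-b^2)+y_b(z-a^2)\right].\tag{9}
$$
This is the characteristic polynomial of $\mathrm{diag}(0,b^2,a^2)+vv^T$, where $v=(\epsilon,\sqrt{y_b},\sqrt{y_a})$. Interlacing gives
$$0\le\beta_3\le b\le\beta_2\le a\le\beta_1,\qquad\beta_1\ge\epsilon .$$
Summing the absolute values of $\pm\beta_1\pm\beta_2\pm\beta_3$ yields
$$
\hat\Omega=\frac{R-2m_0M+m_0^2}{g}-\int_0^12\xi^2f\,d\xi,\qquad f=\max(2\beta_1,s),\quad s=\beta_1+\beta_2+\beta_3 .\tag{10}
$$

Suppose that a ground state has $y_2>0$. If $b=0$, then $f=2\beta_1$. Transferring $y_2$ to $y_a$ keeps $\beta_1^2+\beta_2^2$ fixed and lowers $\beta_1\beta_2$. It therefore raises $\beta_1$ and lowers $\hat\Omega$, a contradiction. So assume $b>0$.

Let $B\subset[0,1]$ be the set where $s>2\beta_1$. On $B$ we have $\xi\le\beta_1<\beta_2+\beta_3\le2a$. Freeze the choice of branch, using $s$ on $B$ and $2\beta_1$ on its complement $B^c$. The resulting function lies above $\hat\Omega$ and touches it at the ground state, so it is also minimal there.

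Both frozen branches are smooth, because $\beta_1\beta_2\beta_3=\epsilon ab>0$ and $\beta_1-\beta_2\ge\beta_3$ on $B^c$. Let $u_\pi$ and $u_a$ be their derivatives with respect to $y_2$ and $y_a$. Varying $y_2$, and transferring a small part of it to $y_a$, gives
$$
\int_0^12\xi^2u_\pi\,d\xi=\frac1g,\qquad\int_0^12\xi^2(u_a-u_\pi)\,d\xi\le0 .\tag{11}
$$

*On $B^c$*, differentiation of Eq. (9) gives
$$
u_\pi=\frac{(z_1-a^2)(z_1-b^2)}{\beta_1(z_1-z_2)(z_1-z_3)},\qquad u_a=\frac{z_1(z_1-b^2)}{\beta_1(z_1-z_2)(z_1-z_3)} .
$$
Interlacing implies $0\le u_\pi\le1/\beta_1\le1/\xi$ and $au_\pi<1$. Also $u_\pi=(1-a^2/z_1)u_a\le(1-a^2u_\pi^2)u_a$. Hence
$$
u_a-u_\pi\ge\frac{a^2u_\pi^3}{1-a^2u_\pi^2},\tag{12}
$$
and the right side is convex in $u_\pi$.

*On $B$*, put $r=\beta_1\beta_2+\beta_1\beta_3+\beta_2\beta_3$. Differentiating $s^2=e_1+2r$ and $r^2=e_2+2\epsilon ab\,s$ gives
$$
u_a=\frac{r+b^2}{2(sr-\epsilon ab)},\qquad u_\pi-u_a=\frac{a^2+abs/\epsilon}{2(sr-\epsilon ab)} .
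$$
At fixed $\epsilon$, both $u_\pi$ and $u_\pi-u_a$ decrease with $s$ and with $r$. In turn, $s$ and $r$ increase with $y_a$ and $y_b$. Both quantities are therefore largest at $y_a=y_b=0$, where the $\beta_j$ are $\epsilon,a,b$. Thus
$$
u_\pi\le\frac1{2\xi},\qquad u_\pi-u_a\le\frac a{2\xi(\xi+a)} .\tag{13}
$$

Define
$$t=\int_B2\xi\,d\xi,\qquad V=\int_{B^c}2\xi^2d\xi,\qquad S=\int_{B^c}2\xi^2u_\pi\,d\xi .$$
The first relation in Eq. (11) gives $1/g-t/2\le S\le1-t$. Since $1/g>0.784$, we have $t\le0.432$ and $S\ge0.784-t/2$. The inclusion $B\subset[0,2a]$ gives $a^2\ge t/4$.

At fixed $t$, the quantity $V$ is largest for $B=[0,\sqrt t]$. Bounding the result by its tangent at $\sqrt t=0.55$,
$$V\le\tfrac23(1-t^{3/2})\le0.722125-0.55\,t .$$

Now insert Eqs. (12) and (13) in the second relation of Eq. (11), and use Jensen's inequality:
$$
\frac{a^2S^3}{V^2-a^2S^2}\le\int_0^{2a}\frac{a\xi\,d\xi}{\xi+a}=a^2(2-\ln3)<0.902\,a^2 .
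$$
It follows that
$$
\begin{aligned}
0&>\frac{(0.784-t/2)^3}{0.902}+\frac t4(0.784-t/2)^2-(0.722125-0.55t)^2\\
&\ge0.0127-0.0742\,t+0.1533\,t^2-0.0761\,t^3\\
&\ge0.0127-0.0742\,t+0.120\,t^2 .
\end{aligned}
$$
The last quadratic has negative discriminant and is positive, a contradiction.

**Result 2.** *For $T=\nu=\mu_5=0$, $g\le1.275$ and any $m_0\ge0$, no ground state has a charged pion condensate at any $(\mu,\nu_5)\ne(0,0)$.*

With massive quarks, the only scalar fields in this plane are therefore $M$ and $\Delta$, and $\Delta$ requires $|\mu|>|\nu_5|$.

### B. Phase boundaries

Take $m_0=0$ and $1.2\le g\le1.275$, a range containing both standard parameter sets. Assume $a+b\le1$, so that no Fermi momentum exceeds the cutoff.

By Results 1 and 2 we may set $y_b=y_2=0$. For $b=0$ the transfer argument above also removes $y_b$, and for $b=a$ this is a choice among degenerate states.

For later use, note that whenever $y_b=0$ the eigenvalues of $H$ are $\pm E_+\pm b$ and $\pm E_-\pm b$, with
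$$
E_\pm=\sqrt{y_a+(\epsilon\pm a)^2},\qquad f=\max(E_+,b)+\max(E_-,b).\tag{14}
$$
The potential thus reduces to
$$
\hat\Omega(R)=\frac Rg-2\int_{-1}^1\xi^2\max(E,b)\,d\xi,\qquad E=\sqrt{(\xi-a)^2+R}.
$$
Its derivative is $1/g-U(R)$, where $U=\int_{E>b}\xi^2d\xi/E$.

We first exclude the gapless range $0<R<b^2$, which is the Sarma branch [15]. A local minimum there needs $U=1/g$ and $U'\le0$. Put $w=\sqrt{b^2-R}$, and let $E(\eta)=\sqrt{\eta^2+R}$. Then
$$
U=\int_w^{1-a}\frac{(\eta+a)^2}{E(\eta)}d\eta+\int_w^{1+a}\frac{(\eta-a)^2}{E(\eta)}d\eta .\tag{15}
$$

In $U'$, the lower limits contribute $(a^2+w^2)/(wb)$. The integrands contribute at least $-\int_w^1(\eta^2+a^2)E(\eta)^{-3}d\eta$, as one sees by shifting the interval $[1,1+a]$ down by $a$. Extending the $a^2$ term to infinity and integrating,
$$
U'\ge\frac{a^2}{w(b+w)}+\ln(b+w)+\frac1{E(1)}-\ln\big(1+E(1)\big).
$$
For $w\le b\le a$, the sum of the first two terms is smallest at $w=b=a$. The sum of the last two exceeds $0.143$, because $R\le1/4$. So $U'\ge0.643+\ln2a$, which is positive for $a\ge0.27$.

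For $a<0.27$ we evaluate Eq. (15):
$$
\begin{aligned}
U={}&\tfrac12\left[(1-a)E(1-a)+(1+a)E(1+a)\right]-wb\\
&-2a\left[E(1+a)-E(1-a)\right]+(a^2-R/2)\,\ell ,
\end{aligned}
$$
where
$$
\ell=\ln\frac{[1-a+E(1-a)]\,[1+a+E(1+a)]}{(w+b)^2}\ge\ln\frac{1-a^2}{a^2}>2.5 .
$$
Using $E(\eta)\ge\eta$ and $E(1+a)-E(1-a)\le2a$, we find
$$
U\ge1-0.5a^2-1.25b^2+1.25w^2-wb\ge1-1.95a^2>0.857>1/g .
$$
In neither case can there be a minimum in the gapless range.

It remains to compare $R=0$ with $R\ge b^2$, in the manner of Clogston and Chandrasekhar [16]. For $R\ge b^2$ the potential equals its $b=0$ form, which is strictly convex. The minimizer $R_0(a)$ of that form and its condensation energy $\mathcal C(a)$ are given by
$$
\int_{-1}^1\frac{\xi^2d\xi}{\sqrt{(\xi-a)^2+R_0}}=\frac1g,\qquad
\mathcal C=2\int_{-1}^1\xi^2\left[\sqrt{(\xi-a)^2+R_0}-|\xi-a|\right]d\xi-\frac{R_0}g .
$$
Both integrals are elementary. The condensed and normal energies are
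$$
\hat\Omega_S=-1-\frac{a^4}3-\mathcal C,\qquad\hat\Omega_N=-1-\frac{a^4+6a^2b^2+b^4}3 .
$$
If $\hat\Omega_S>\hat\Omega_N$, no state with $R\ge b^2$ can win. If $\hat\Omega_S<\hat\Omega_N$, then $\hat\Omega(R_0)\le\hat\Omega_S$ excludes $R=0$, so the minimum lies in $R\ge b^2$ and is at $R_0$.

**Result 3.** *Let $m_0=T=\nu=\mu_5=0$, $1.2\le g\le1.275$ and $a+b\le1$. Define*
$$
b_c^2(a)=\sqrt{9a^4+3\,\mathcal C(a)}-3a^2 .\tag{16}
$$
*For $b>b_c(a)$ all scalar condensates vanish. For $b<b_c(a)$ the condensate has magnitude $\sqrt{R_0(a)}$, independent of $b$. It is the diquark if $|\mu|>|\nu_5|$, and the chiral condensate if $|\nu_5|>|\mu|$.*

The order parameters jump across the diagonal and across $b=b_c(a)$. The whole diagram is fixed by the condensation energy on the axis $\nu_5=0$.

### C. Axial-vector diquark

We keep the assumptions of Result 3 and restore $d$, with $0<G_d<G$. It adds $(G/G_d)|d|^2/g$ to $\hat\Omega$. It also adds a matrix $D$, with $D^2=|d|^2$, to the $16\times16$ Hamiltonian $H_0$ that contains both helicities.

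Suppose first that $b>b_c(a)$ and $a+b<1$. The best state with $d=0$ is then the normal one. Its spectrum in the presence of $d$ is [7]
$$
E^2=|d|^2+\mathbf p^2+\bar q^2\pm2\sqrt{|d|^2p_z^2+\mathbf p^2\bar q^2},\qquad\bar q=\mu\pm\nu_5 .
$$
Near the Fermi surface $|\mathbf p|=a+b$, the lower branch has gap $|d|\sin\vartheta$, with $\vartheta$ the polar angle. The Cooper logarithm gives a gain of order $|d|^2\ln(1/|d|)$, which exceeds the quadratic cost at small $d$. Every ground state therefore has $d\ne0$.

For the opposite bound we allow all scalar fields and $d$ at once. A rotation by $\pi$ about the $x$ axis shows that the potential is even in $d$. Concavity of $\mathrm{Tr}\sqrt{\,\cdot\,}$ gives
$$
\tfrac12\mathrm{Tr}|H_0+D|+\tfrac12\mathrm{Tr}|H_0-D|\le\mathrm{Tr}\sqrt{H_0^2+|d|^2}.
$$
The right side is generated by Eq. (6) with $\omega^2\to\omega^2+|d|^2$. The rearrangement (7) cannot decrease it, so we may take $y_b=0$ in the bound.

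Each term $\max(E,b)$ in Eq. (14) is then replaced by
$$
F=\tfrac12\sum_\pm\sqrt{(E\pm b)^2+|d|^2},\qquad\text{which obeys}\qquad(F^2-E^2)(F^2-b^2)=|d|^2F^2 .
$$
Choose $1<\kappa<G/G_d$ and put $b'=b/\sqrt{1-1/\kappa}$. If $F>b'$, the identity gives $F^2\le E^2+\kappa|d|^2$. In all cases, therefore,
$$F\le\max\left(\sqrt{E^2+\kappa|d|^2},\,b'\right).$$

This is Eq. (14) with $y_a\to y_a+\kappa|d|^2$ and $b\to b'$. Consequently
$$
\hat\Omega(\phi,d;a,b)\ge\min_{\phi'}\hat\Omega(\phi',0;a,b')+\left(\frac G{G_d}-\kappa\right)\frac{|d|^2}g .
$$
If $b'<\min\{a,b_c(a),1-a\}$, Result 3 identifies the minimum on the right as $\hat\Omega_S$. That value is attained on the left at $d=0$. Taking $\kappa$ close to $G/G_d$ gives the following.

**Result 4.** *Under the assumptions of Result 3, with $0<G_d<G$, every ground state has $d\ne0$ if $b>b_c(a)$ and $a+b<1$. Every ground state has $d=0$, and is the condensed state of Result 3, if*
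$$
b<\sqrt{1-G_d/G}\;\min\{a,\,b_c(a),\,1-a\}.\tag{17}
$$

For the coupling of Ref. [7] the prefactor is $1/\sqrt2$. As $G_d\to0$ the two regions meet, so Eq. (16) is the exact limiting boundary of the spin-one phase.

### D. Mixed phase

Result 1 allows the largest and smallest channels to coexist. To show that they can, take $m_0=d=0$, $g>2$, and
$$
\mu=\bar\mu+\delta/2,\qquad\nu=\mu_5=\bar\mu,\qquad\nu_5=\bar\mu-\delta/2,\qquad0<\delta<\bar\mu .
$$
Then $q=\mathrm{diag}(4\bar\mu,\delta,-\delta,0)$, and Result 1 gives $y_2=0$. We choose $\Delta$ real and $\pi_3=0$.

The matrix (3) splits into two $4\times4$ blocks with opposite spectra. One block couples particles $2,3$ to holes $4,1$. As $\bar\mu\to\infty$, hole 1 decouples and leaves
$$
K=\begin{pmatrix}h-\delta&0&M\\0&h+\delta&\Delta\\M&\Delta&-h\end{pmatrix}.
$$
Up to a constant, the potential converges to
$$
\hat\Omega_\infty=\frac Rg+\int_{-1}^1h^2\sum_{\lambda_j(K)<0}\lambda_j(K)\,dh ,
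$$
uniformly for bounded fields. Eigenvalues are Lipschitz in $\phi$, so the minimizers are bounded uniformly in $\bar\mu$ and $\delta$.

At $\delta=0$, with $E=\sqrt{h^2+R}$, the potential is $\hat\Omega_0(R)=R/g-\int h^2E\,dh$ plus a constant. It is strictly convex, with slope $1/g-1/2<0$ at the origin. Its unique minimizer is therefore positive. For small $\delta$, the best single-condensate state has $R$ close to that value.

For $\Delta=0$, the eigenvalues of $K$ are $h+\delta$ and $-\delta/2\pm\sqrt{(h-\delta/2)^2+R}$. The case $M=0$ follows from $\delta\to-\delta$. The linear terms cancel on integration, and both cases give
$$
\hat\Omega_{\rm pure}=\hat\Omega_0(R)-\delta^2\int_{-1}^1\frac{h^2R}{8E^3}\,dh+O(\delta^3).
$$

Now take $M=\Delta=\sqrt{R/2}$. Then $\det K=-h(h^2+R-\delta^2)$, so for $\delta^2<R$ the middle eigenvalue has the sign of $h$. The sum of negative eigenvalues is $\lambda_{\min}$ for $h>0$, and $\mathrm{Tr}K-\lambda_{\max}$ for $h<0$.

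At $\delta=0$ the relevant eigenvalue lies a distance $E+|h|\ge\sqrt R$ from the level $h$. The perturbation connects the two with squared matrix element $\delta^2(E-|h|)/2E$. Nondegenerate perturbation theory therefore gives, uniformly in $h$,
$$
\hat\Omega_{\rm mixed}=\hat\Omega_0(R)-\delta^2\int_{-1}^1\frac{h^2R}{2E(E+|h|)^2}\,dh+O(\delta^3).
$$
Since $E+|h|<2E$, this lies strictly below the best single-condensate state for small $\delta>0$. By uniform convergence, the inequality persists at large finite $\bar\mu$ and under small changes of the chemical potentials.

**Result 5.** *For $m_0=T=G_d=0$ and every $g>2$, there is an open set of $(\mu,\nu,\nu_5,\mu_5)$ on which every ground state has both a chiral and a diquark condensate.*

Equation (6) is symmetric under permutations of the channels. Making $\mu$ the intermediate chemical potential gives coexisting chiral and charged pion condensates with $\Delta=0$. After a rescaling of $G$, this is also a ground state of the three-color model of Ref. [11].

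## V. Conclusions

The $so(8)$ form of the Hamiltonian gives an ordering rule for the scalar condensates at arbitrary temperature, coupling and chemical potentials. In the chiral limit at most two channels condense when $|\mu|,|\nu|,|\nu_5|$ are distinct, and these are the largest and the smallest.

For the standard couplings, the cold chiral-limit $\mu$–$\nu_5$ diagram now follows from proofs of global minimality. Its scalar sector consists of a diquark phase and a chiral phase, which meet on the diagonal and end on the line (16). Beyond that line the axial-vector diquark condenses. This replaces the numerical diagram of Ref. [7], and confirms the single-condensate assumption of Ref. [8] in this plane.

That assumption fails for the model in general, so the dualities alone cannot establish it. Our counterexample needs $g>2$, $\mu_5\ne0$ and one Fermi momentum above the cutoff. It does not contradict the numerical results of Refs. [8,9], and we do not claim that it describes QCD.

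We have not decided whether a mixed phase occurs at the fitted coupling outside the $\mu$–$\nu_5$ plane, or whether Result 2 extends to $T>0$. The spin-one boundary at finite $G_d$ is bounded but not located, and the boundaries at $m_0>0$ are not computed. Spatially modulated condensates, which can occupy a window near the first-order line [6], and fluctuations beyond the mean field are outside this analysis.
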